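\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Interlace polynomials of graphs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi reduced the labeled interlace polynomial $Q_\lambda$ along splits, and deduced that its evaluation is fixed parameter tractable with respect to split width. We reduce $Q_\lambda$ along cuts of every rank, and find the exact exponents of the resulting computations. An $n$-vertex graph of rank-width $k$ requires at most $2^{(\omega/4+o(1))k^2}n$ arithmetic operations, where $\omega$ is the exponent of matrix multiplication. For tree-width $k$ the bound is $2^{k^2/2+O(k)}n$, improving the bound $2^{3k^2+O(k)}n$ of Bl\"aser and Hoffmann. When the nullity variable $y$ is one of $\pm2,\pm4,\pm8,\ldots$, the two bounds fall to $|y|^{(\omega+o(1))k}n$ and $|y|^{(2+o(1))k}n$. For every $y\neq1$ we prove, without any complexity hypothesis, that these exponents are optimal among all computations that assemble $Q_\lambda$ by bilinear steps along a tree.

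\bigskip

Mathematics Subject Classification. 05C31, 05C50, 05C85
\end{abstract}

\section{Introduction}

We begin with terminology. Graphs are finite and simple. A graph $G$ has $n$ vertices, and its adjacency matrix $A$ has entries in $GF(2)$. The graph is \emph{labeled} if each vertex $v$ carries three complex numbers or indeterminates $\phi(v),\chi(v),\psi(v)$. A \emph{labeled partition} $P$ assigns one of the symbols $\phi,\chi,\psi$ to each vertex, and $\lambda(P)$ is the product of the $n$ labels it selects. Deleting the $\phi$ vertices and looping the $\psi$ vertices produces a looped graph $G_P$, whose adjacency matrix has nullity $\nu(G_P)$. The \emph{labeled interlace polynomial} of Traldi \cite{T} is
\[
Q_\lambda(G)=\sum_P\lambda(P)\,y^{\nu(G_P)},
\]
with the convention $0^0=1$. Suitable labels give the interlace polynomials of Arratia, Bollob\'as and Sorkin \cite{ABS1,ABS2}, Aigner and van der Holst \cite{AH}, and Courcelle \cite{C}; see \cite[Section 6]{T}.

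The \emph{cut-rank} of $X\subseteq V(G)$ is the rank of the submatrix $A[V(G)-X,X]$. A \emph{rank decomposition} is a rooted binary tree whose leaves are the vertices of $G$. Its \emph{width} is the largest cut-rank of the set of leaves below a node, and the least possible width is the \emph{rank-width} of $G$ \cite{OS}. We write $\omega$ for the exponent of matrix multiplication over $\mathbb{C}$.

Three earlier results concern the evaluation of interlace polynomials of decomposable graphs. The first is Traldi's split reduction \cite[Section 7]{T}: one side of a cut of rank at most 1 may be replaced by a single vertex with three new labels. It follows that evaluating $Q_\lambda$ over $\mathbb{Q}$ is fixed parameter tractable with respect to \emph{split width}, the least $s$ such that $G$ can be dismantled by replacing sides with at most $s$ vertices. Rank-width never exceeds split width, and a cycle of length $n\geq5$ has rank-width 2 and split width $n$. The second result is Courcelle's theorem \cite{C} that evaluation is fixed parameter tractable with respect to clique-width, and hence rank-width. Its proof uses monadic second-order logic, and the dependence on the parameter is very large. The third is the algorithm of Bl\"aser and Hoffmann \cite{BH}, which uses $2^{3k^2+O(k)}n$ operations for tree-width $k$. This is the best explicit bound we know of.

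In this paper we determine the correct exponents, for both rank-width and tree-width and for every value of $y$. At $y=1$ the polynomial is simply $\prod_v(\phi(v)+\chi(v)+\psi(v))$. Call $y$ \emph{exceptional} if $y=\pm2^t$ for an integer $t\geq1$, and for $y\neq1$ let
\[
b_k(y)=\begin{cases}|y|^{2k}&\text{if $y$ is exceptional,}\\ 2^{k^2/2}&\text{otherwise.}\end{cases}
\]
For each fixed complex $y\neq1$ we prove the following.

\begin{enumerate}
\item If $G$ has rank-width at most $k$, then $Q_\lambda(G)$ can be computed from the labels with $b_k(y)^{\omega/2+o(1)}n$ operations. If $G$ has tree-width at most $k$, then $b_k(y)^{1+o(1)}n$ operations suffice (Theorems \ref{rw}, \ref{tw} and \ref{exc}).

\item Neither $\omega/2$ nor $1$ can be lowered by any computation that combines disjoint sets of vertices by bilinear steps along a tree, no matter which tree is used or what is stored at its nodes (Theorems \ref{lowtw} and \ref{lowrw}).
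\end{enumerate}

Operations are counted in straight-line programs whose inputs are the labels. The programs can also be found efficiently. Given a decomposition and rational data, $Q_\lambda(G)$ is evaluated in randomized time $2^{(\omega/4+\eps)k^2}$ for rank-width and in deterministic time $2^{k^2/2+O(k)}$ for tree-width, up to factors polynomial in the input length (Theorems \ref{uniform} and \ref{tw}). The recently announced bound $\omega\leq9/4$ \cite{O1} gives $\omega/4\leq9/16$. Bergougnoux, Korhonen and Nederlof \cite{BKN} ruled out time $2^{o(k^2)}n^{O(1)}$ for several problems parameterized by rank-width, assuming the Exponential Time Hypothesis. A refutation of that hypothesis has since been announced \cite{O2}. Our lower bounds restrict the form of the computation instead, and assume nothing else.

In Section 2 the three labels of a split are generalized to a vector of labels for an arbitrary cut. In Section 3 we show that combining two such vectors amounts to one multiplication in a certain algebra, and in Section 4 we give that algebra a fast Fourier transform. Sections 5 and 6 treat tree decompositions and the exceptional values, and Section 7 contains the lower bounds. Sources of the techniques are indicated where they are used.

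\section{Labels for cuts}

\subsection{Lagrangian relations}

A \emph{symplectic space} is a finite vector space over $GF(2)$ with a nondegenerate alternating form $\langle\ ,\ \rangle$. Direct sums of such spaces are orthogonal, and a \emph{plane} is a symplectic space of dimension 2. A subspace $L$ is \emph{Lagrangian} if $L=L^\perp$. A space of dimension $2k$ has
\[
N_k=\prod_{i=1}^k(2^i+1)=2^{k^2/2+O(k)}
\]
Lagrangian subspaces. We often use Witt's theorem: an isometry between two subspaces extends to an isometry of the whole space.

A \emph{relation} $R:W\to W'$ is a Lagrangian subspace of $W\oplus W'$. Its converse is $R^*$, and $\ker R=\{w\mid(w,0)\in R\}$. It is standard that the domain of $R$ is $(\ker R)^\perp$, and that the composite $SR$ of $R$ with a relation $S:W'\to W''$ is again Lagrangian. We form linear combinations of symbols $[R]$, and extend the rules
\[
[S][R]=y^{\dim(\ker S\cap\ker R^*)}[SR],\qquad [R]\otimes[R']=[R\oplus R']
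\]
bilinearly. (Li-Bland and Weinstein \cite{LW} keep track of the same exponent.) The product is compatible with $\otimes$. It is also associative: in both $([T][S])[R]$ and $[T]([S][R])$ the exponent of $y$ is the dimension of
\begin{equation}
\{(u,v)\mid(0,u)\in R,\ (u,v)\in S,\ (v,0)\in T\},\label{assoc}
\end{equation}
as one sees by projecting this space to $u$ and to $v$. A Lagrangian subspace $L$ of $W$ is regarded as a relation $0\to W$, so that $[L^*][L']=y^{\dim(L\cap L')}$. If $I\subseteq I^\perp$, then \emph{reduction by} $I$ is the relation $R=\{(w,w+I)\mid w\in I^\perp\}$ from $W$ to $I^\perp/I$. It has $\ker R=I$ and $\ker R^*=0$.

\subsection{Reduction formulas}

We describe $G$ by its isotropic system, as Bouchet did \cite{Bo}. For a set $X$ let $H_X$ consist of the pairs $(x,\xi)$ of vectors in $GF(2)^X$, with the form $x\cdot\xi'+x'\cdot\xi$. The plane $H_v$ of one vertex contains three lines,
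\[
\ell_\phi=\{x_v=0\},\qquad\ell_\chi=\{\xi_v=0\},\qquad\ell_\psi=\{\xi_v=x_v\}.
\]
Let $f_v=\phi(v)[\ell_\phi]+\chi(v)[\ell_\chi]+\psi(v)[\ell_\psi]$ and $f_X=\bigotimes_{v\in X}f_v$. The subspace $\Lambda=\{(x,Ax)\}$ of $H_{V(G)}$ is Lagrangian. Its intersection with the sum of the lines selected by $P$ is a copy of the nullspace of $G_P$. Hence $Q_\lambda(G)=[\Lambda^*]f_{V(G)}$.

\begin{definition}
For $X\subseteq V(G)$ let $I_X=\Lambda\cap H_X$, and let $R_X:H_X\to W_X$ be reduction by $I_X$. The \emph{label vector} of $X$ is $F_X=[R_X]f_X$.
\end{definition}

If $X$ has cut-rank $k$ then $\dim I_X=|X|-k$ and $\dim W_X=2k$. Thus $F_X$ has $N_k$ coefficients $F_X(L)$. Also $F_{V(G)}=Q_\lambda(G)$.

\begin{theorem}
\label{red}Let $X$ and $Y$ be disjoint subsets of $V(G)$. There is a relation $J:W_X\oplus W_Y\to W_{X\cup Y}$, computable from $A$ in polynomial time, with
\[
F_{X\cup Y}=[J](F_X\otimes F_Y).
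\]
If $Y=V(G)-X$ then $J$ identifies $W_X$ with $W_Y$, and
\[
Q_\lambda(G)=\sum_{L,L'}F_X(L)F_Y(L')\,y^{\dim(L\cap L')}.
\]
\end{theorem}

\begin{proof}
Let $R=R_X\oplus R_Y$ and $J=R_{X\cup Y}R^*$. As $I_X\oplus I_Y\subseteq I_{X\cup Y}$, we have $JR=R_{X\cup Y}$. As $\ker R^*=0$, it follows that $[J][R]=[R_{X\cup Y}]$. Apply this equality to $f_X\otimes f_Y$. If $Y=V(G)-X$ then $J=\Lambda/(I_X\oplus I_Y)$ meets both $W_X$ and $W_Y$ trivially, so it is the graph of an isometry between them.
\end{proof}

Since $N_1=3$, cut-rank 1 gives the three-label reduction of \cite{T}. We call a bilinear map $(f,g)\mapsto[J](f\otimes g)$ a \emph{join}. Performing a join at each node of a rank decomposition is an instance of the following notion, and so are the algorithms of \cite{BH,T}.

\begin{definition}
\label{treecomp}Fix $y$, and regard the $3n$ labels as independent indeterminates. A \emph{tree computation} of $Q_\lambda(G)$ consists of a rooted binary tree with leaf set $V(G)$, and a list of polynomials at each node. The list at a leaf $v$ is $\phi(v),\chi(v),\psi(v)$. Every other listed polynomial is a product $gh$, where $g$ and $h$ are $\mathbb{C}$-linear combinations of the lists at the left and right children, respectively. Finally, $Q_\lambda(G)$ is a linear combination of the list at the root. The \emph{breadth} of the computation is the length of its longest list.
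\end{definition}

Our upper bounds count all operations, including those spent on linear combinations. Our lower bounds apply to the breadth alone.

A join computed term by term takes $O(N_k^2)$ operations, so Theorem \ref{red} already gives the bound $2^{k^2+O(k)}n$ for rank-width $k$. To do better we need to understand the $N_k\times N_k$ matrix $\Gamma_k(y)=(y^{\dim(L\cap L')})$.

Let $\Pi$ be the adjacency matrix of the \emph{dual polar graph}, in which Lagrangians $L,L'$ are adjacent when $\dim(L\cap L')=k-1$. We quote these facts from \cite[Section 9.4]{BCN}. The graph is distance-regular, with distance $k-\dim(L\cap L')$. If $L$ is at distance $i$ from $L'$, then it has $2^i-1$, $2^i-1$ and $2^{k+1}-2^{i+1}$ neighbors at distances $i-1$, $i$ and $i+1$ from $L'$, respectively. The eigenvalues of $\Pi$ are $2^{k-j+1}-2^j-1$ for $0\leq j\leq k$, with multiplicities
\[
m_j=2^j\binom{k}{j}_{\!2}\,\frac{1+2^{k+1-2j}}{1+2^{k+1-j}}\prod_{i=1}^j\frac{1+2^{k+1-i}}{1+2^{i-1}},
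\]
where $\binom{k}{j}_2$ is the Gaussian binomial coefficient. The next formula is a generating function for eigenvalues found by Stanton \cite{St}; we include a short proof.

\begin{proposition}
\label{gram}On the $j$th eigenspace of $\Pi$, the matrix $\Gamma_k(y)$ acts as the scalar
\[
\theta_j(y)=\prod_{i=0}^{j-1}(y-2^i)\prod_{i=1}^{k-j}(y+2^i).
\]
Consequently $\Gamma_k(y)$ is invertible if $y\neq1$ is not exceptional, and its rank is $\Theta(|y|^{2k})$ for each fixed exceptional $y$.
\end{proposition}

\begin{proof}
By distance-regularity $\Gamma_k(y)$ is a polynomial in $\Pi$. It therefore acts as a scalar $\theta(y)$, which is monic of degree $k$ in $y$. Counting neighbors gives, entry by entry,
\[
y\,\Pi\,\Gamma_k(y)=2^k(y-1)(y+2)\,\Gamma_k(y/2)+(2^{k+1}-y^2-y)\,\Gamma_k(y).
\]
Hence $(y-2^j)(y+2^{k-j+1})\theta(y)=2^k(y-1)(y+2)\theta(y/2)$. The polynomial $\theta_j$ satisfies the same equation. So $\theta/\theta_j$ is a rational function unchanged by $y\mapsto y/2$, and it must be the constant 1.

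The rank is $\sum_{j\leq t}m_j$ at $y=2^t$, and $\sum_{s<t}m_{k-s}$ at $y=-2^t$. For fixed $j$ and $s$ the formula above gives $m_j=\Theta(4^{jk})$ and $m_{k-s}=\Theta(4^{(s+1)k})$.
\end{proof}

Observe that $\Gamma_k(y)$, and its inverse when there is one, are polynomials of degree at most $k$ in the sparse matrix $\Pi$. Either may be applied to a vector with $O(k2^kN_k)$ operations. This remains true modulo a prime $p>2^{k+2}$, because the eigenvalues of $\Pi$ remain distinct.

\section{Joins}

The relation $J$ of a join is a Lagrangian subspace of a sum $W_1\oplus W_2\oplus W_3$. There are three basic examples. The first is a \emph{line} in a plane of one summand. The second is a \emph{link} $\{(h,h)\}$ between planes of two different summands. The third is a \emph{fork}
\[
\{((x,\xi_1),(x,\xi_2),(x,\xi_3))\mid\xi_1+\xi_2+\xi_3=0\},
\]
which uses one plane of each summand. The following lemma is due to Bravyi, Fattal and Gottesman \cite{BFG}, who state it for stabilizer states. We give a proof in our notation.

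\begin{lemma}
\label{bfg}Given a Lagrangian $J\subseteq W_1\oplus W_2\oplus W_3$, one can decompose the $W_i$ into planes, in polynomial time, so that $J$ is a direct sum of lines, links and forks.
\end{lemma}

\begin{proof}
If $J$ contains a Lagrangian subspace $J_0$ of a nondegenerate subspace $U$, then $J=J_0\oplus(J\cap U^\perp)$. So it is enough to find one line, link or fork in a nonzero $J$. A nonzero vector of $J\cap W_i$ gives a line. Assume there is none; then $J$ projects onto each $W_i$. Write $\dim W_i=2k_i$. For $\{i,j,l\}=\{1,2,3\}$, the space $J_{ij}=J\cap(W_i\oplus W_j)$ has dimension $k_i+k_j-k_l$ and projects injectively into $W_i$. If two vectors of the image are not orthogonal, their preimages span a link.

Otherwise $k_i+k_j-k_l\leq k_i$ for all $i,j,l$. Then $k_1=k_2=k_3$ and the images are Lagrangian. The images of $J_{12}$ and $J_{13}$ in $W_1$ are orthogonal to each other, and hence equal. Choose $(z_1,z_2,0)$ and $(z_1,0,z_3)$ in $J$ with $z_1\neq0$, and $(w_1,w_2,w_3)\in J$ with $\langle w_1,z_1\rangle=1$. Then $\langle w_i,z_i\rangle=1$ for every $i$, and the three vectors span a fork.
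\end{proof}

\begin{definition}
Let $Z$ be any subspace of a symplectic space $V$, and let $\Delta_Z=\{(z,z)\mid z\in Z\}$. Then $\A(V,Z)$ is the algebra spanned by the symbols $[L]$ of the relations $L:V\to V$ that contain $\Delta_Z$.
\end{definition}

We identify such a relation $L$ with the Lagrangian $L/\Delta_Z$ of $U=\Delta_Z^\perp/\Delta_Z$. If $Z$ has codimension $h$ then $\dim U=2h$, so $\A(V,Z)$ has dimension $N_h$.

\begin{proposition}
\label{join}Let $J:W_1\oplus W_2\to W_3$ be a relation, with every $\dim W_i\leq2k$. In polynomial time one can find $V$ of dimension at most $2k$, $Z\subseteq V$ of codimension at most $k+1$, relations $S_i:W_i\to U$ and an integer $c$, such that for all $y\neq0$
\[
[J](f\otimes g)=y^c\,[S_3^*]\bigl(([S_1]f)\cdot([S_2]g)\bigr).
\]
Here the dot denotes multiplication in $\A(V,Z)$.
\end{proposition}

\begin{proof}
Suppose $J$ has $n_0$ forks, and $n_1\leq n_2\leq n_3$ links between the three pairs of summands. Then $n_0+n_2+n_3\leq k$. Let $m=\lceil(n_2+n_3)/2\rceil$. Take $V$ to be a sum of $n_0+m$ planes, and $Z$ a sum of lines, one in each of the first $n_0$ planes. The codimension of $Z$ is $n_0+2m\leq k+1$.

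Multiplication in $\A(V,0)$ is the join given by
\[
C=\{((v,w),(u,v),(u,w))\mid u,v,w\in V\}.
\]
Let $R$ be reduction by $\Delta_Z$. For $L\supseteq\Delta_Z$ we have $[R^*][L/\Delta_Z]=[L]$ and $[R][L]=y^{\dim Z}[L/\Delta_Z]$. By associativity, multiplication in $\A(V,Z)$ is a fixed power of $y$ times the join given by $\overline{C}=RC(R^*\oplus R^*)$. Each of the last $m$ planes contributes three links to $\overline{C}$, one for each pair of summands. In each of the first $n_0$ planes the reduction forces $u\equiv v\equiv w$ modulo $Z$, and what remains is a fork.

Composing with relations on the individual summands, we can apply isometries and perform three other changes. We can adjoin a plane with a line. We can erase a link, by applying the converse of a line at each end. And we can splice two links that leave one summand for the other two, by applying the converse of $\{(h,h)\}$ to their ends in the first summand. Now $m-n_2$ splices change the link numbers $m,m,m$ into $n_2,n_2,2m-n_2$, which are at least $n_1,n_2,n_3$. Erasing links and adjoining lines, we reach $J=S_3^*\overline{C}(S_1\oplus S_2)$. Associativity gives the formula.
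\end{proof}

Each $[S_i]$ or $[S_i^*]$ sends basis vectors to multiples of basis vectors, so it is applied with $O(N_{k+1})$ operations. Note also that the coefficients of the join are powers $y^d$ with $d\leq2k$. By interpolation, \emph{the join at any value of $y$ is a linear combination of the joins at any $2k+1$ distinct values}. We may therefore choose convenient values of $y$.

\section{Fourier transforms}

\subsection{Fast multiplication}

Fix $\mu>\omega$, so that $d\times d$ matrices are multiplied by a bilinear algorithm with $O(d^\mu)$ operations. Choose subspaces $V=Z_0\supset Z_1\supset\cdots\supset Z_h=Z$, with $Z_j$ of codimension $j$, and let $\A_j=\A(V,Z_j)$. These form an increasing chain of algebras, beginning with the scalars. We follow the usual plan for a Fourier transform along a chain, which was developed for groups by Clausen \cite{Cl} and for semisimple algebras by Maslen, Rockmore and Wolff \cite{MRW}. What it requires here is a set of left factors hardly larger than the ratio $N_j/N_{j-1}=2^j+1$.

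\begin{lemma}
\label{factor}There are $r\leq2^{j+1}$ relations $s_1,\ldots,s_r$ containing $\Delta_{Z_j}$, such that every relation $L\supseteq\Delta_{Z_j}$ has the form $s_iL'$ with $L'\supseteq\Delta_{Z_{j-1}}$.
\end{lemma}

\begin{proof}
Write $Z$ for $Z_j$, and let $Z_{j-1}$ be spanned by $Z$ and $v$. Note that $|Z^\perp|=2^j$. For $u,u'\notin Z$ with $u+u'\in Z^\perp$, Witt's theorem provides an isometry $g_{u,u'}$ of $V$ that fixes $Z$ pointwise and takes $u$ to $u'$. We identify it with its graph. For $0\neq u\in Z^\perp$, let $\pi_u$ be the relation $\{(w,w),(w,w+u)\mid w\in u^\perp\}$. All these relations contain $\Delta_Z$.

Let $K=\ker L$ and $K'=\ker L^*$. As $\Delta_Z\subseteq L$, both lie in $Z^\perp$, and $K\cap Z=K'\cap Z$. They have the same dimension, because $\dim V=\dim L=\dim K^\perp+\dim K'$.

Case 1. Some $u\in K'$ has $\langle u,v\rangle=1$. Then $L$ is spanned by $(0,u)$ and the hyperplane $L_0=L\cap(v,v)^\perp$. The span $L'$ of $L_0$ and $(v,v)$ is Lagrangian and contains $\Delta_{Z_{j-1}}$. The composite $\pi_uL'$ contains $L_0$ and $(0,u)$, so it equals $L$.

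Case 2. $K'\subseteq v^\perp$, and some $u\in K'$ is not in $Z$. Then $Z$ and $v^\perp$ both meet $Z^\perp$ in proper subspaces, so we may fix a vector $u_0\in Z^\perp$ outside both, independently of $L$. Case 1 applies to $g_{u_0,u}^{-1}L$ and $u_0$. Hence $L=g_{u_0,u}\pi_{u_0}L'$.

Case 3. $K'\subseteq Z\cap v^\perp$. Then $K=K'$, so $v\in K^\perp$ and $L$ contains a pair $(v,w)$. Necessarily $v+w\in Z^\perp$. If $w$ were in $Z$ we would have $v+w\in K\subseteq Z$, contradicting $v\notin Z$. So $g_{v,w}$ is defined, and $L'=g_{v,w}^{-1}L$ contains $(v,v)$.

Cases 1 and 2 together use at most one factor for each $u\in Z^\perp$. Case 3 uses at most one for each $w\in v+Z^\perp$.
\end{proof}

Define a linear function $\tau$ on $\A(V,0)$ by $\tau[L]=y^{\dim(L\cap\Delta_V)}$. Projecting $M\cap L^*$ to its first coordinate shows that
\begin{equation}
\tau([L][M])=y^{\dim(M\cap L^*)}.\label{trace}
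\end{equation}
Thus $\tau(ab)=\tau(ba)$, and on $\A_j$ the matrix of the numbers $\tau([L^*][M])$ is $y^{\dim Z_j}\Gamma_j(y)$.

\begin{definition}
Let $\mathbb{F}$ be $\mathbb{C}$, or $GF(p)$ with $p>2^{h+2}$. A nonzero $y\in\mathbb{F}$ is \emph{good} if for each $j\leq h$, $\Gamma_j(y)$ is invertible and $\A_j$ is a direct sum of full matrix algebras over $\mathbb{F}$.
\end{definition}

Every real $y>2^h$ is good in $\mathbb{C}$. Indeed, extend $[L]\mapsto[L^*]$ to a conjugate-linear involution of $\A_j$. By Proposition \ref{gram}, $\tau(a^*a)>0$ for $a\neq0$. It follows that no nonzero self-adjoint element is nilpotent. If $a$ is in the radical then $a^*a$ is nilpotent, so $a=0$.

\begin{proposition}
\label{fft}If $y$ is good, then multiplication in $\A_h$ has a bilinear algorithm with $O(h2^hN_h^{\mu/2})$ operations.
\end{proposition}

\begin{proof}
Let $\Phi_j(a)=(\rho(a))_\rho$, where $\rho$ runs through the irreducible matrix representations of $\A_j$. Their degrees satisfy $\sum d_\rho^2=N_j$, so $\sum d_\rho^\mu\leq N_j^{\mu/2}$. By Lemma \ref{factor}, sorting and rescaling the coefficients of $a\in\A_j$ expresses it as $\sum_i[s_i]a_i$ with $a_i\in\A_{j-1}$. Then
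\begin{equation}
\rho(a)=\sum_{i=1}^r\rho([s_i])\,B_\rho\operatorname{diag}(\sigma(a_i))\,B_\rho^{-1},\label{rec}
\end{equation}
where $\sigma$ runs through the irreducible summands of the restriction of $\rho$ to $\A_{j-1}$, and $B_\rho$ is a fixed change of basis. The cost $T_j$ of $\Phi_j$ therefore satisfies $T_j\leq2^{j+1}(T_{j-1}+O(N_j^{\mu/2}))$. As $N_j^{\mu/2}\geq2^jN_{j-1}^{\mu/2}$, induction gives $T_j=O(j2^jN_j^{\mu/2})$.

It remains to invert $\Phi_h$. Since $\tau$ is a nondegenerate trace, $\tau=\sum w_\rho\Tr\rho$ with nonzero scalars $w_\rho$. Given $\Phi_h(a)$, all the numbers
\[
\tau(a[M])=\sum_\rho w_\rho\Tr\bigl(\rho(a)\rho([M])\bigr)
\]
are obtained by one application of the transpose of $\Phi_h$. Reversing the linear program for $\Phi_h$ does this with $O(T_h+N_h)$ operations. By (\ref{trace}), an application of $\Gamma_h(y)^{-1}$ then recovers $a$. To multiply, we transform both factors, multiply the matrices, and transform back.
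\end{proof}

\begin{theorem}
\label{rw}Let $\eps>0$ and $y\in\mathbb{C}$. If $G$ has rank-width at most $k$, then $Q_\lambda(G)$ has a tree computation with $O(2^{(\omega/4+\eps)k^2}n)$ operations. The implied constant depends only on $\eps$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{red} at the $n-1$ internal nodes of a rank decomposition. Interpolate each join from $2k+1$ large real values of $y$. At each of these use Propositions \ref{join} and \ref{fft}, with $\mu<\omega+4\eps$.
\end{proof}

\subsection{Finding the constants}

The program of Proposition \ref{fft} contains the constants $\rho([s_i])$, $B_\rho$ and $w_\rho$. We now construct them over a prime field, in about the time it takes to run the program. Throughout this subsection $k\geq1$, $\dim V\leq2k$ and $h\leq k+1$. We write $e$ for the order of $GL(2k,2)$, so $e<2^{4k^2}$.

\begin{lemma}
\label{split}There is a nonzero $\delta\in\mathbb{Z}[y]$, whose degree and coefficient lengths are $2^{O(k^2)}$, with this property. If $p>2^{h+2}$ is a prime with $p\equiv1\pmod e$, and $y$ is an $e$th power in $GF(p)$ with $\delta(y)\neq0$, then $y$ is good.
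\end{lemma}

\begin{proof}
Let $\delta_j$ be the determinant, in the basis $[L]$, of the form $(a,b)\mapsto\Tr(x\mapsto abx)$ on $\A_j$. It is a nonzero polynomial, because $\A_j$ is semisimple for large real $y$. Each entry is a sum of at most $N_j$ powers of $y$ with exponent at most $2k$. Hence $\delta=y\prod_j\delta_j\det\Gamma_j(y)$ has the stated size. If $\delta(y)\neq0$ then each $\A_j$ is semisimple, since its radical lies in the kernel of the form.

Consider a relation $L:V\to V$. The kernels $K$ of $L^i$ and $K'$ of $(L^i)^*$ increase with $i$, so they are eventually constant. From then on $L^i$ is given by an isomorphism $\gamma_i:K^\perp/K\to(K')^\perp/K'$. The automorphism $\gamma_{i+1}\gamma_i^{-1}$ sends each coset to its image under $L$, so it does not depend on $i$. Its order divides $e$. Hence $[L]^{i+e}=y^c[L]^i$ for some $i$ and $c$, and the polynomial $X^i(X^e-y^c)$ has all its roots in $GF(p)$.

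By Wedderburn's theorems, a simple summand of $\A_j$ is a matrix algebra over a finite extension of $GF(p)$. The matrix trace maps onto that extension, but its value at each $[L]$ is a sum of eigenvalues and lies in $GF(p)$. So the extension is trivial.
\end{proof}

The exponent $\omega$ is the same over $\mathbb{Q}$ as over $\mathbb{C}$, so a single recursive algorithm multiplies matrices with $O(d^\mu)$ operations modulo all large primes. Inverses, kernels, maximal nonsingular submatrices, characteristic polynomials and sequences $u,bu,\ldots,b^{d-1}u$ then cost $O(d^\mu\log d)$ operations \cite[Chapters 15 and 16]{BCS}. The roots in $GF(p)$ of a polynomial of degree $d<p$ are found in expected time $d^2(\log p)^{O(1)}$ \cite[Chapter 14]{GG}. The next lemma is a version of Parker's Meat-Axe \cite{Pa}; see also \cite{EG}.

\begin{lemma}
\label{axe}Let $\mathcal{B}$ be a direct sum of full matrix algebras over $GF(p)$, of dimension $N$. Let $M_1,M_2,\ldots$ be finitely many $\mathcal{B}$-modules, each of length at most $r$ and dimension less than $p$. Suppose we know the matrices, on all these modules, of independent uniformly random elements $a_1,\ldots,a_t,b$ of $\mathcal{B}$. In expected time $(rt\log p)^{O(1)}\sum(\dim M_i)^\mu$ we can decompose the modules into simple summands, sort the summands by isomorphism type, and choose bases in which isomorphic summands afford identical matrices. The probability of failure is at most $N2^{-t}+2tN^2/p$.
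\end{lemma}

\begin{proof}
Let $\rho$ range over the simple $\mathcal{B}$-modules. We need three conditions.

\begin{enumerate}
\item For each $i$, $\prod_\rho\det(X-\rho(a_i))$ has no repeated root.
\item For each $\rho$, some $\rho(a_i)$ has an eigenvalue in $GF(p)$.
\item Every eigenvector over $GF(p)$ of every $\rho(a_i)$ is cyclic for $\rho(b)$.
\end{enumerate}

Condition 1 asks that $t$ nonzero polynomials of degree at most $N^2$ do not vanish. Given condition 1, condition 3 asks the same of at most $tN$ nonzero polynomials in $b$, of degree at most $N$. By the Schwartz--Zippel lemma each condition fails with probability at most $tN^2/p$. For a random matrix, the events that given lines are invariant are pairwise independent, and the expected number of invariant lines is at least 1. By the second moment inequality there is such a line with probability at least $1/2$. So condition 2 fails with probability at most $N2^{-t}$.

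Name each $\rho$ by the lexicographically first pair $(i,\alpha)$ such that $\alpha\in GF(p)$ is an eigenvalue of $\rho(a_i)$. By condition 1, different simple modules have different names. Suppose some isotypic components of a module $M$ have been found. In the quotient by their sum, find the first pair $(i,\alpha)$ such that $\alpha$ is an eigenvalue of $a_i$. It is the name of a $\rho$ not yet found. If the $\rho$-component of $M$ is $\rho\otimes GF(p)^m$, then the kernel of $a_i-\alpha$ on $M$ is $v\otimes GF(p)^m$, where $v$ spans the $\alpha$-eigenspace of $\rho(a_i)$. As $u$ runs through a basis of this kernel, the maximal independent sequences $u,bu,b^2u,\ldots$ are bases of $m$ independent copies of $\rho$. Each affords the matrices of $\rho$ in the basis $v,\rho(b)v,\ldots$, and these do not change when $v$ is rescaled. At most $r$ rounds are needed.
\end{proof}

\begin{proposition}
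\label{build}Suppose $p\geq2^{Ck^2}$ for a large enough constant $C$, and $y\in GF(p)$ is good. Then the program of Proposition \ref{fft} can be constructed in expected time $2^{\mu k^2/4+O(k)}(\log p)^{O(1)}$, with probability of failure at most $2^{-100k^2}$.
\end{proposition}

\begin{proof}
The Lagrangians can be listed by searching the dual polar graph, and the proof of Lemma \ref{factor} factors each of them in polynomial time. Suppose the program for $\Phi_{j-1}$ is known. Define $E:\A_j\to\A_{j-1}$ by requiring that $\tau(E(b)a)=\tau(ba)$ for all $a\in\A_{j-1}$. This is a map of $\A_{j-1}$-bimodules, and it is computed by applying $\Gamma_j(y)$ and $\Gamma_{j-1}(y)^{-1}$.

For a simple $\A_{j-1}$-module $\sigma$ let $M_\sigma=\A_j\otimes_{\A_{j-1}}\sigma$. Define $\alpha:\sigma^r\to M_\sigma$ and $\beta:M_\sigma\to\sigma^r$ by
\[
\alpha(x_1,\ldots,x_r)=\sum_l[s_l]\otimes x_l,\qquad\beta(b\otimes x)=\bigl(E([s_i^*]b)\,x\bigr)_i.
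\]
Lemma \ref{factor} says that $\alpha$ is onto. The map of right modules $b\mapsto(E([s_i^*]b))_i$ is injective, because $\A_j=\sum\A_{j-1}[s_i^*]$ and $\tau$ is nondegenerate. It splits since $\A_{j-1}$ is semisimple, so $\beta$ is injective too. For $b\in\A_j$, the composite $\beta b\alpha$ has the block matrix
\[
\Theta_\sigma(b)=\bigl(\sigma(E([s_i^*]\,b\,[s_l]))\bigr)_{i,l}.
\]
If $\Theta_\sigma(1)[I,I']$ is a maximal nonsingular submatrix of $\Theta_\sigma(1)$, it follows that $b\mapsto\Theta_\sigma(1)[I,I']^{-1}\Theta_\sigma(b)[I,I']$ is a matrix representation of $M_\sigma$. Thus $r^2$ calls to $E$ and $\Phi_{j-1}$ give the matrices of $b$ on all the $M_\sigma$, at a total cost of $2^{O(j)}N_j^{\mu/2}$ operations.

By Frobenius reciprocity, a simple $\A_j$-module $\rho$ occurs in $M_\sigma$ exactly when $\sigma$ occurs in the restriction of $\rho$. In that case $d_\sigma\leq d_\rho\leq rd_\sigma$. Hence every $\rho$ occurs in some $M_\sigma$, and both the $M_\sigma$ and the restrictions have length at most $r$. Apply Lemma \ref{axe} to the $M_\sigma$, with $t$ a large multiple of $k^2$. We can now evaluate one representation $\rho$ of each type at any element, and in particular at the $[s_i]$. Apply the lemma again, to the $\A_{j-1}$-modules $\sigma$ and the restrictions of the $\rho$. This gives the matrices $B_\rho$ and the lists of summands in (\ref{rec}). From now on we compute $\Phi_j$ by (\ref{rec}), so the factors $r^2$ do not accumulate as $j$ increases.

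Finally, run the inversion procedure of Proposition \ref{fft} on identity matrices, with every $w_\rho$ replaced by 1. The output $a$ satisfies $\rho(a)=w_\rho^{-1}I$, so $\Phi_h(a)$ reveals the $w_\rho$.
\end{proof}

\begin{theorem}
\label{uniform}For each $\eps>0$ there is a randomized algorithm with the following property. Given a $\mathbb{Q}$-labeled graph $G$, a rational $y$ and a rank decomposition of width $k$, of total length $s$, it runs in time $2^{(\omega/4+\eps)k^2}s^{O(1)}$ and returns $Q_\lambda(G)$ with probability at least $2/3$.
\end{theorem}

\begin{proof}
Clearing denominators turns $Q_\lambda(G)$ into an integer of $O(s^2)$ bits, so it suffices to compute modulo one large prime. Fix a small $\eta>0$ and a large constant $C'$, and let $B=\lceil2^{\eta k^2}\rceil+C's^2$. The Siegel--Walfisz theorem \cite[Chapter 22]{Da} states that the number of primes $p\leq x$ with $p\equiv1\pmod e$ is asymptotic to $x/(\varphi(e)\log x)$, uniformly for $e$ up to any fixed power of $\log x$; here $\varphi$ is Euler's function. As $e\leq B^{4/\eta}$, a fraction $\Omega(1/B)$ of the $B$-bit integers congruent to 1 modulo $e$ are prime. Choose one such prime $p$ at random, and choose $2k+1$ random $e$th powers in $GF(p)$.

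Proposition \ref{join} uses only $O(k^2)$ pairs $(V,Z)$. The leading coefficients of their polynomials $\delta$ have $2^{O(k^2)}$ prime factors, while $p$ is drawn from more than $2^{B/2}$ primes. Also $\delta(z^e)$ has degree $2^{O(k^2)}$. So with probability at least $0.99$ the chosen powers are distinct, and good for every pair. Construct the programs by Proposition \ref{build}, and proceed as in Theorem \ref{rw}. The expected time is $2^{\mu k^2/4+O(k)}B^{O(1)}$, which is within the stated bound when $\mu-\omega$ and $\eta$ are small. Stop if a large constant multiple of this time is exceeded.
\end{proof}

If no decomposition is supplied, one of width at most $3k+1$ can be found in time $2^{O(k)}n^{O(1)}$ \cite{OS}. Thus the total time is still $2^{O(k^2)}s^{O(1)}$.

\section{Tree decompositions}

The joins that arise from a tree decomposition have no links, so matrix multiplication is not needed. The next lemma is the symmetric analogue of a fast join used by Perles and Weinstein \cite{PW} to compute minrank.

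Let $B$ be a set with $m$ elements. The Lagrangians of $H_B$ correspond to the pairs $(U,\beta)$, where $U$ is a subspace of $GF(2)^B$ and $\beta$ is a symmetric bilinear form on $U$. The correspondence is
\begin{equation}
L(U,\beta)=\{(x,\xi)\mid x\in U\text{ and }\xi\cdot x'=\beta(x,x')\text{ for all }x'\in U\}.\label{Ubeta}
\end{equation}
Let $J_B=\{((x,\xi),(x,\xi'),(x,\xi+\xi'))\}$ be the sum of $m$ forks.

\begin{lemma}
\label{forks}The join given by $J_B$ has an explicit bilinear algorithm with $O(m^22^mN_m)$ operations.
\end{lemma}

\begin{proof}
The join sends $L(U,\beta)$ and $L(U',\beta')$ to $y^{m-\dim(U+U')}[L(U\cap U',\beta+\beta')]$, where the forms are restricted to $U\cap U'$. By interpolation we need only consider $y=1,\ldots,m+1$. In the basis $(U,\beta)=y^{\dim U-m}[L(U,\beta)]$ the powers of $y$ disappear. The map
\[
\zeta(U,\beta)=\sum_{U'\subseteq U}(U',\beta|_{U'})
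\]
converts the join into separate convolutions, one on the group of symmetric forms on each subspace. These are computed by Walsh--Hadamard transforms. Let $\partial$ be defined like $\zeta$, but with $U'$ restricted to hyperplanes of $U$. Counting flags gives $\zeta=\sum_i\partial^i/\prod_{l=1}^i(2^l-1)$. As $\partial^{m+1}=0$, both $\zeta$ and $\zeta^{-1}$ are polynomials of degree at most $m$ in $\partial$. One application of $\partial$ costs at most $2^mN_m$ operations.
\end{proof}

\begin{theorem}
\label{tw}If $G$ has tree-width at most $k$, then for every $y$, $Q_\lambda(G)$ has a tree computation with $2^{k^2/2+O(k)}n$ operations. Given a tree decomposition of width $k$ and rational data, of total length $s$, $Q_\lambda(G)$ can be evaluated deterministically in time $2^{k^2/2+O(k)}s^{O(1)}$.
\end{theorem}

\begin{proof}
Use a nice tree decomposition with $O(kn)$ nodes, whose root and leaves have empty bags. Suppose a node $t$ has bag $B$, and $X$ is the set of vertices already forgotten. Let $A_t$ be the adjacency matrix of $G[X\cup B]$ with the edges inside $B$ removed. Regard $R_t=\{(x,A_tx)\}$ as a relation $H_X\to H_B$, and let $F_t=[R_t]f_X$. At the root, $F_t=Q_\lambda(G)$.

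If $t$ introduces a vertex to the bag of its child $t'$, then $F_t=F_{t'}\otimes[\ell_\chi]$. If $t$ has two children then $R_t=J_B(R_{t'}\oplus R_{t''})$. If $t$ forgets $v$, let $A'$ be the adjacency matrix on $B\cup\{v\}$ of the edges between $v$ and $B$. Then $R_t=S(R_{t'}\oplus\Delta_{H_v})$, where $S:H_{B\cup\{v\}}\oplus H_v\to H_B$ consists of the triples
\[
((x,\xi),(x_v,\xi'_v),(x_B,\xi'_B))\quad\text{with}\quad\xi'=\xi+A'x.
\]
In both composites the middle vector vanishes when the outer vectors do, so no power of $y$ arises. Hence $F_t$ is $[J_B](F_{t'}\otimes F_{t''})$ or $[S](F_{t'}\otimes f_v)$. The first is computed by Lemma \ref{forks}, and the second term by term.

For rational data all the numbers have polynomial length. Indeed the coefficients of $F_t$ are sums of at most $3^n$ products of labels and powers of $y$, and the transforms of Lemma \ref{forks} have rational entries of polynomial length with a common denominator of polynomial length.
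\end{proof}

\section{Exceptional values}

Let $y=\pm2^t$ with $t\geq1$. Then $E=GF(2)^{2t}$ has a nondegenerate quadratic form $\kappa$ with $\sum_{u\in E}(-1)^{\kappa(u)}=y$; the sign of $y$ decides whether $\kappa$ is hyperbolic or elliptic. Let $\langle\ ,\ \rangle$ be its polar form. For $v\in V(G)$ and $u\in E$ define
\[
w_v(u)=\phi(v)\,\delta_{u,0}+y^{-1}\bigl(\chi(v)+(-1)^{\kappa(u)}\psi(v)\bigr).
\]

\begin{lemma}
\label{spin}With the sum in the exponent taken over the edges of $G$,
\[
Q_\lambda(G)=\sum_{x\in E^{V(G)}}(-1)^{\sum_{vv'}\langle x_v,x_{v'}\rangle}\prod_vw_v(x_v).
\]
\end{lemma}

\begin{proof}
For a symmetric $m\times m$ matrix $M$ over $GF(2)$, consider the tensor product of $M$ and $\kappa$. It is the quadratic form
\[
\kappa_M(x)=\sum_{i<j}M_{ij}\langle x_i,x_j\rangle+\sum_iM_{ii}\kappa(x_i)
\]
on $E^m$. The sum $\sum_x(-1)^{\kappa_M(x)}$ depends only on the congruence class of $M$, and it is multiplicative over direct sums. Every $M$ is congruent to a direct sum of blocks $(0)$, $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for which the sum is $y^2$, $y$ and $y^2$. Hence the sum is always $y^{m+\nu(M)}$. Expand $\prod w_v(x_v)$, and apply this to the matrix of each $G_P$.
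\end{proof}

Sums of this kind occur in the simulation of quantum circuits, and de Colnet et al.\ \cite{dC} evaluate them along rank decompositions by a recursion like the one below. We accelerate it with matrix multiplication, as Dorn \cite{Do} did for branch decompositions.

\begin{theorem}
\label{exc}Fix an exceptional $y$ and $\eps>0$. Then $Q_\lambda(G)$ has a tree computation with $O(|y|^{(\omega+\eps)k}n)$ operations if $G$ has rank-width at most $k$, and one with $O(|y|^{(2+\eps)k}n)$ operations if $G$ has tree-width at most $k$.
\end{theorem}

\begin{proof}
On a nice tree decomposition, evaluate the sum of Lemma \ref{spin} with tables indexed by $E^B$. Tables are multiplied pointwise at a node with two children. When $v$ is forgotten, we multiply by $w_v$ and the signs of the edges from $v$ to the bag, and sum over $x_v$. As $|E|=|y|^2$, this proves the second assertion.

For a set $X$ of cut-rank $r\leq k$, let the rows of $C_X$ be a basis of the row space of $A[V(G)-X,X]$. For $u\in E^r$, let $T_X(u)$ be the sum of Lemma \ref{spin} for $G[X]$, restricted to those $x$ with $C_Xx=u$. If $X$ and $Y$ are disjoint then there are binary matrices $M,B_1,B_2$ with $A[X,Y]=C_X^{tr}MC_Y$ and $C_{X\cup Y}=(B_1C_X\mid B_2C_Y)$. Therefore
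\[
T_{X\cup Y}(u'')=\sum_{B_1u+B_2u'=u''}(-1)^{\sum M_{ij}\langle u_i,u'_j\rangle}\,T_X(u)\,T_Y(u').
\]

The coefficient tensor is supported on a binary subspace, where its signs are given by a quadratic form. Such a tensor is a multiple of a stabilizer state \cite{DD}, here with three parties of at most $2tk$ qubits each. By the theorem of \cite{BFG} in its original form, Clifford operators on the three parties convert it into a product of one-qubit states, EPR pairs $|00\rangle+|11\rangle$ and GHZ states $|000\rangle+|111\rangle$. Up to a scalar, each Clifford operator is a product of polynomially many gates on one or two qubits \cite{DD}. So these changes of basis cost $k^{O(1)}4^{tk}$ operations.

Suppose there are $n_0$ GHZ states, and $n_1\leq n_2\leq n_3$ EPR pairs between the three pairs of parties. In the new bases the bilinear map consists of $2^{n_0}$ independent matrix products, with dimensions $2^{n_1},2^{n_2},2^{n_3}$ in some order. Cutting the matrices into square blocks, we compute them with $O(2^{n_0+(\mu-2)n_1+n_2+n_3})$ operations. The exponent is at most $\mu(n_0+n_2+n_3)/2\leq\mu tk$. Take $\mu<\omega+\eps$.
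\end{proof}

\section{Lower bounds}

In this section $y\neq1$ is fixed. Matrix ranks across the edges of a tree are a familiar source of lower bounds; see for instance \cite{AKK}. To reach the exponent $\omega$ we also use tensor rank at the nodes. Our graphs are built from the universal cuts that appear in \cite{BKN}, which have one vertex for each binary vector.

\begin{lemma}
\label{node}Consider a node in a tree computation of breadth $w$, and let $Y$ be the set of leaves below it. Then $Q_\lambda(G)$ is a sum of at most $w$ products $gh$, where $g$ involves only the labels of $Y$ and $h$ only the other labels. If the node has children with leaf sets $Y_1$ and $Y_2$, then each $g$ is a product $g_1g_2$, where $g_i$ involves only the labels of $Y_i$.
\end{lemma}

\begin{proof}
By induction toward the root, every polynomial listed at an ancestor is a combination of the list at the node, with coefficients that involve only labels outside $Y$.
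\end{proof}

We will substitute numbers for the labels. To \emph{set} a vertex to $\phi$, $\chi$ or $\psi$ is to give that label the value 1 and the other two the value 0. Setting all the vertices according to $P$ gives $Q_\lambda(G)=y^{\nu(G_P)}$. The next lemma allows us to deal with an arbitrary tree.

\begin{lemma}
\label{cover}If $S$ contains at least a third of $GF(2)^k$, then $S+K=GF(2)^k$ for some subspace $K$ of dimension at most $2+\log_2k$.
\end{lemma}

\begin{proof}
If the complement of $S$ has density $\gamma$, then averaging over $v$ shows that the complement of some $S\cup(S+v)$ has density at most $\gamma^2$. After $\lceil\log_2(2k)\rceil$ such steps the density is at most $(2/3)^{2k}<2^{-k}$.
\end{proof}

\begin{lemma}
\label{code}For each Lagrangian $L=L(U,\beta)$ as in (\ref{Ubeta}), with $U\subseteq GF(2)^k$, there is a labeled partition $P(L)$ of the nonzero vectors $a\in GF(2)^k$ with this property. The solutions $(z,x)$ of
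\[
x_a=0\ \text{ at }\phi,\qquad a\cdot z=0\ \text{ at }\chi,\qquad a\cdot z=x_a\ \text{ at }\psi
\]
are mapped bijectively onto $L$ by $(z,x)\mapsto(z,\sum x_aa)$. If $U=GF(2)^k$ then $P(L)$ does not use $\chi$.
\end{lemma}

\begin{proof}
Assign $\chi$ to a basis of the annihilator $U^\circ$. The matrices $aa^{tr}$ span all symmetric matrices, so $\beta$ is the restriction to $U$ of a sum of distinct matrices $aa^{tr}$ with $a\notin U^\circ$. Assign $\psi$ to these vectors, and $\phi$ to the rest. The equations say that $z\in U$, and they determine $x_a$ except at the $\chi$ vectors. Those free coordinates contribute each element of $U^\circ$ to $\sum x_aa$ exactly once.
\end{proof}

\subsection{Tree-width}

\begin{theorem}
\label{lowtw}For each $k$ there is a graph of path-width at most $k$, with $2^k+k$ vertices, for which every tree computation of $Q_\lambda$ has breadth at least $b_k(y)^{1-o(1)}$.
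\end{theorem}

\begin{proof}
Take $k$ \emph{hubs} $1,\ldots,k$, and for each $a\in GF(2)^k$ a vertex adjacent to the hubs $i$ with $a_i=1$. The hubs meet every edge, so the path-width is at most $k$. Any binary tree has a node whose leaf set contains between a third and two thirds of the vectors. Let $S$ and $S'$ be the sets of vectors on its two sides. By Lemma \ref{cover} there is a subspace $K$ of codimension $k'=k-O(\log k)$, every coset of which meets both $S$ and $S'$. Choose representatives of the nonzero cosets in $S$, and also in $S'$. Set the hubs and a basis of $K$ to $\chi$. Identify the quotient by $K$ with $GF(2)^{k'}$, and set the two systems of representatives according to $P(L)$ and $P(L')$. Set all other vertices to $\phi$.

Write a null vector as $(z,x)$, where $z$ is its part on the hubs. The equations at the basis of $K$ say that $z$ is a linear function on the quotient. The equations at the hubs say that $\sum x_aa=0$. This determines $x$ on the basis of $K$, and requires that the sums over the two systems of representatives have the same image $\xi$ in the quotient. By Lemma \ref{code}, the null vectors correspond to the pairs $(z,\xi)\in L\cap L'$. The values of $Q_\lambda$ therefore form the matrix $\Gamma_{k'}(y)$. By Lemma \ref{node} the breadth is at least its rank, and Proposition \ref{gram} completes the proof.
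\end{proof}

\subsection{Rank-width}

Let $G_m$ consist of three independent sets $X_1,X_2,X_3$, each a copy of $GF(2)^m\times GF(2)^m$. Indices are read modulo 3, and $(a,b)\in X_i$ is adjacent to $(a',b')\in X_{i+1}$ if and only if $b\cdot a'=1$. The row of $A$ at a vertex of $X_i$ depends linearly on that vertex, so every subset of $X_i$ has cut-rank at most $2m$. Joining any three trees on the $X_i$ shows that $G_m$ has rank-width at most $2m$.

Set the nonzero vectors of $X_i$ according to $P(L_i)$, and the zero vectors to $\phi$. For a binary vector $x$ let $\xi_i=(\xi_i',\xi_i'')=\sum_{v\in X_i}x_vv$. Then $(Ax)_v=v\cdot z_i$ for $v\in X_i$, where $z_i=(z_i',z_i'')=(\xi_{i-1}'',\xi_{i+1}')$. Let $V=H_{\{1,\ldots,m\}}$, and regard $L_i$ as a relation $V\to V$ leading from $(z_i',\xi_i')$ to $(\xi_i'',z_i'')$. By Lemma \ref{code} the null vectors correspond to the triples $(v_1,v_2,v_3)$ with $(v_i,v_{i+1})\in L_i$ for all $i$. Projecting to $v_1$ and using (\ref{assoc}), we find that
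\[
Q_\lambda(G_m)=\tau([L_3][L_2][L_1]).
\]

Let $\Omega$ be the set of Lagrangians $\{(z,\beta z)\}$, where $\beta$ is a symmetric $2m\times2m$ matrix whose off-diagonal $m\times m$ block is invertible. As relations they have zero kernel, so they belong to the symplectic group $Sp(V)$. Their partitions do not use $\chi$. Let $T_m$ be the tensor with entries $\tau([L_3][g][L_1])$, where $L_1$ and $L_3$ are arbitrary and $g\in\Omega$.

\begin{lemma}
\label{tensor}The rank of $T_m$ is at least $c\,m^{-2}\,b_{2m}(y)^{\omega/2}$, where $c>0$ depends only on $y$.
\end{lemma}

\begin{proof}
Let $T$ be the larger tensor in which $g$ ranges over $Sp(V)$. We have $|\Omega|=2^{m(m+1)}|GL(m,2)|\geq2^{2m^2+m}/4\geq|Sp(V)|/4$. Choosing greedily, we cover $Sp(V)$ with $O(m^2)$ translates $g_0\Omega$. The part of $T$ indexed by a translate is isomorphic to $T_m$, by the substitution $L_3\mapsto L_3g_0$. Multiplication of $d\times d$ matrices has rank at least $d^\omega$ \cite[Chapter 15]{BCS}. So it suffices to obtain this multiplication from $T$ by linear substitutions, with $d$ at least a constant times $b_{2m}(y)^{1/2}$.

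Suppose $y$ is not exceptional. By (\ref{trace}) and Proposition \ref{gram}, every linear function on $\A(V,0)$ has the form $x\mapsto\tau(ax)$. Restricting $L_1$ to $Sp(V)$, we obtain from $T$ the multiplication of the group algebra $\mathbb{C}[Sp(V)]$. Its Steinberg representation is irreducible, of degree $2^{m^2}=b_{2m}(y)^{1/2}$.

Suppose $y=\pm2^t$. On $Sp(V)$ we have $\tau[g]=y^{\dim\ker(g-1)}$. Now $2^{\dim\ker(g-1)}$ is the permutation character on $V$. Also $(-2)^{\dim\ker(g-1)}$ is the character of the Weil representation of the unitary group of $V\otimes GF(4)$ \cite{Ge}, and that group contains $Sp(V)$. Hence $\tau$ is a product of characters, and $\tau=\sum w_\rho\Tr\rho$ on $Sp(V)$ with integers $w_\rho\geq0$. The sum $\sum w_\rho^2$ is the average of $\tau^2$, which is the number of orbits of $Sp(V)$ on $V^{2t}$. By Witt's theorem this number is bounded in terms of $t$. As $\sum w_\rho d_\rho=|y|^{2m}=b_{2m}(y)^{1/2}$, some $\rho$ with $w_\rho\neq0$ has the required degree. Finally, $T$ restricted to $Sp(V)^3$ is the direct sum of the matrix multiplication tensors of the $\rho$ with $w_\rho\neq0$.
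\end{proof}

\begin{theorem}
\label{lowrw}For each $k\geq2$ there is a graph of rank-width at most $k$, with at most $3\cdot2^k$ vertices, for which every tree computation of $Q_\lambda$ has breadth at least $b_k(y)^{\omega/2-o(1)}$.
\end{theorem}

\begin{proof}
Let $m=\lfloor k/2\rfloor$, and consider a tree computation of $Q_\lambda(G_m)$ with breadth $w$. Say that a set of vertices \emph{holds} $i$ if it contains at least a third of $X_i$. Choose a lowest node whose leaf set $Y$ holds two or more indices. It is not a leaf. Let $Y_1,Y_2$ be the leaf sets of its children, and let $Y_3=V(G_m)-Y$.

Apply Lemma \ref{cover} to each set $Y\cap X_i$ or $Y_j\cap X_i$ that contains at least a third of $X_i$. We obtain $K\subseteq GF(2)^m$ of dimension $O(\log m)$, such that each of these sets meets every coset of $K\times K$. By at most doubling $\dim K$, we may assume that the dot product is nondegenerate on $K$. In each $X_i$, set a basis of $K\times K$ to $\chi$.

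The matrix $A$ is the Gram matrix of the vertices with respect to an alternating form on $X_1\oplus X_2\oplus X_3$, and the vertices just set are a basis of a nondegenerate subspace. Taking the Schur complement of their submatrix preserves nullities and loops, and replaces every other vertex by its projection to $K^\perp\times K^\perp$. Let $m'=m-\dim K$, and use dual bases in the two factors $K^\perp$. Then the projected vertices are adjacent according to the rule that defines $G_{m'}$. Moreover, if $Y$ or $Y_j$ holds $i$ then it contains a representative of every nonzero vector of the $i$th part of $G_{m'}$. Vertices that are not used as representatives are set to $\phi$. We claim that the rank of $T_{m'}$ is at most $w$.

Case 1. $Y_3$ holds at most one index. The same is true of $Y_1$ and $Y_2$, and every index is held by one of the three sets. So they hold three different indices. Choose the representatives of each part in the set that holds it. Lemma \ref{node} then expresses $T_{m'}$ as a sum of at most $w$ tensors of rank one.

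Case 2. $Y_3$ holds two or more indices. Every index is held by $Y$ or $Y_3$. After a rotation of the indices, then, one of these two sets holds 1 and 2 and the other holds 2 and 3. Choose representatives accordingly. Each nonzero vector $v$ of the second part now has two representatives, one on each side, and they are nonadjacent twins. Give them the labels $(\frac12,0,\frac12\sigma_v)$ and $(\frac12,0,\frac12\sigma'_v)$, where $\sigma_v,\sigma_v'\in\{1,-1\}$. Set the first and third parts according to $P(L_1)$ and $P(L_3)$.

By the twin reduction of \cite[Section 7.1]{T}, nonadjacent twins labeled $(\phi,0,\psi)$ and $(\phi',0,\psi')$ may be replaced by one vertex labeled $(\phi\phi'+\psi\psi',0,\phi\psi'+\psi\phi')$. Here the result is $(\frac12,0,\frac12\sigma_v)$ if $\sigma_v=\sigma_v'$, and $(0,0,0)$ otherwise. So the matrix of values of $Q_\lambda$, with rows $(L_1,\sigma)$ and columns $(L_3,\sigma')$, is block diagonal, with one block $M_\sigma$ for each $\sigma$. Lemma \ref{node} gives $\sum_\sigma\operatorname{rank}M_\sigma\leq w$. Both $(1,0,0)$ and $(0,0,1)$ are linear combinations of the two triples $(\frac12,0,\pm\frac12)$. Hence for each $g\in\Omega$, the slice of $T_{m'}$ at $g$ is a linear combination of the $M_\sigma$. All these slices lie in the span of at most $w$ matrices of rank one, which proves the claim.

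As $2m'=k-O(\log k)$, the theorem follows from Lemma \ref{tensor}.
\end{proof}

\section{A closing comment}

For tree computations, the exponents for rank-width and tree-width agree if and only if $\omega=2$, and the cost is singly exponential in either width exactly when $y$ is 1 or exceptional. Two limits of the lower bounds should be kept in mind. They do not apply to unrestricted arithmetic circuits; as the graphs of Section 7 have only $O(2^k)$ vertices, such an extension would be a superpolynomial circuit lower bound for an explicit polynomial. They also use the independence of the labels. We do not know the best exponents for the specializations of $Q_\lambda$ in which all vertices are labeled alike.

\end{document}
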